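\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\emp}{\mathsf{e}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\mgu}{\mathit{mgu}}
\newcommand{\id}{\mathit{id}}
\newcommand{\patid}{\mathit{patid}}
\newcommand{\binunf}{\mathit{binunf}}
\newcommand{\patunf}{\mathit{patunf}}
\newcommand{\rules}{\mathit{rules}}
\newcommand{\pat}[3]{#1\star #2\star #3}
\newcommand{\ssym}{\mathsf{s}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\while}{\mathsf{while}}
\newcommand{\gt}{\mathsf{gt}}
\newcommand{\add}{\mathsf{add}}
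\newcommand{\islist}{\mathsf{isList}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\nil}{\mathsf{nil}}

\title{Non-Termination of Logic Programs Using Patterns:\\
A Short Proof via Rule Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of Payet's
non-termination theorem for the pattern unfolding of a logic program, both in
its general form and in its form for simple patterns. We reason about chains
of rule instances, in which no unification takes place, and lift one infinite
chain to SLD-resolution at the very end. This removes the need for the call
semantics of Codish and Taboch, on which the original proof rests. It also
shows that the theorem holds when the unfolding uses arbitrary unifiers and
does not rename rules apart.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
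%%%%%%%%%%%%%%%%%%%%%%%

Our subject is the existence of infinite chains of resolution steps
$Q_0\Rightarrow_P Q_1\Rightarrow_P\cdots$ for a logic program $P$ run with the
leftmost selection rule. Some of these chains are not periodic and escape loop
detection. To find them, Payet~\cite{payet25}, building on work of Emmes et
al.~\cite{emmes12} in term rewriting, unfolds $P$ into \emph{pattern rules}. A
pattern rule $(p,q)$ finitely describes a family of binary rules
$(p(n),q(n))$, $n\in\nat$. His main theorem says that if the unfolding
contains a pattern rule of a suitable shape, then the instances of $p(n)$
start infinite chains. It has a general form \cite[Thm.~3]{payet25} and a form
for \emph{simple} patterns \cite[Thm.~5]{payet25}, which is the one
implemented in his tool \textsf{NTI}.

The original proof, the only one we know of, has three stages. First, a
soundness theorem places the rules described by the pattern unfolding inside
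the \emph{binary unfolding} of $P$. Next, the characterisation of calls by
Codish and Taboch \cite[Prop.~4.2]{codish99} is imported and combined with a
renaming argument, to show that each instance of $p(n)$ calls some instance of
$q(n)$. Finally, these calls are iterated, once for each form of the theorem.
The second stage is needed because $\Rightarrow_P$ is not closed under
substitution.

We avoid this difficulty by working with the relation $\hra$ that replaces the
leftmost term of a query using an \emph{instance} of a rule. This relation is
closed under substitution and under appending terms, so an unfolding step
amounts to putting $\hra$-chains end to end. Our contributions are:
(i)~a proof of both forms of the theorem from two short lemmas and one common
criterion, in which the only imported result is the existence of most general
unifiers;
(ii)~weaker hypotheses, since most general unifiers and renaming apart now play
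a role only in the lifting of a single step from $\hra$ to $\Rightarrow_P$.

Sect.~\ref{sect:prel} fixes the notation and starts a running example.
Sect.~\ref{sect:patterns} treats the general form of the theorem and
Sect.~\ref{sect:simple} the form for simple patterns.
Sect.~\ref{sect:related} says which ideas come from earlier work and
Sect.~\ref{sect:conclusion} concludes. The proofs are in
Appendix~\ref{app:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sect:prel}
%%%%%%%%%%%%%%%%%%%%%%%

The setting is that of~\cite{payet25}. In particular, atoms are not
distinguished from terms.

\subsection{Terms and Substitutions}

Terms are built from a signature $\Sigma$ and an infinite set $X$ of variables.
A term is \emph{ground} if it has no variable. A \emph{query} is a finite
sequence of terms, written $\seq{s_1,\dots,s_m}$ or $\ov{s}$. The empty query
is $\emp$, and juxtaposition is concatenation.

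Substitutions have finite domain and act on the right, so that
$s(\sigma\theta)=(s\sigma)\theta$. They act componentwise on tuples, and
$\emp\theta=\emp$. We call $s\theta$ an \emph{instance} of $s$. The identity
substitution is $\emptyset$, a \emph{renaming} is a substitution that permutes
$X$, and $\sigma$ \emph{commutes} with $\theta$ if $\sigma\theta=\theta\sigma$.

A \emph{unifier} of $s$ and $t$ is a substitution $\delta$ with
$s\delta=t\delta$. It is \emph{most general}, written $\delta\in\mgu(s,t)$, if
every unifier of $s$ and $t$ has the form $\delta\tau$. We use the unification
theorem~\cite{robinson65,baader98}: if $s$ and $t$ have a unifier, then
$\mgu(s,t)\neq\emptyset$.

\subsection{Logic Programming}

A \emph{rule} is a pair $(u,\ov{v})$ of a term and a query, and a
\emph{program} is a possibly infinite set of rules. For a set $U$ of rules,
$[U]$ is the set of their images under renamings. We fix a program $P$
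throughout.

\begin{definition}
We write $\seq{s}\ov{s}\Rightarrow_P(\ov{v}\,\ov{s})\delta$ whenever
$(u,\ov{v})\in[P]$ shares no variable with $\seq{s}\ov{s}$ and
$\delta\in\mgu(u,s)$.
\end{definition}

\begin{example}\label{ex:running}
Our running example is the following part of a program from~\cite{payet25}:
\begin{gather*}
\big(\while(x,y),\ \seq{\gt(x,y),\add(x,y,z),\while(z,\ssym(y))}\big)\\
\big(\gt(\ssym(x),\zero),\ \emp\big)\qquad
\big(\gt(\ssym(x),\ssym(y)),\ \seq{\gt(x,y)}\big)\\
\big(\add(x,\zero,x),\ \emp\big)\qquad
\big(\add(x,\ssym(y),\ssym(z)),\ \seq{\add(x,y,z)}\big)
\end{gather*}
Here $\seq{\gt(x,\zero)}\Rightarrow_P\emp$, but the instance
$\seq{\gt(\zero,\zero)}$ has no successor. So $\Rightarrow_P$ is not closed
under substitution.
\end{example}

\subsection{Binary Unfolding}

A \emph{binary rule} is a pair $(u,v)$ where $u$ is a term and $v$ is a term or
$\emp$. The set $\id$ consists of the pairs $(u,u)$ with
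$u=\mathsf{f}(x_1,\dots,x_m)$, where $\mathsf{f}\in\Sigma$ and the $x_j$ are
distinct variables. We split the usual definition so as to isolate a last
condition that our proof does not need.

\begin{definition}[\cite{codish99}, as stated in {\cite[Def.~3]{payet25}}]
For a set $U$ of binary rules, $T^\beta_P(U)$ consists of the renamed copies of
the rules $(u,\emp)\in P$ and of the rules $(u\theta,v\theta)$ such that:
\begin{enumerate}[label=(B\arabic*),leftmargin=*,nosep]
\item $(u,\seq{v_1,\dots,v_m})\in P$ and $1\le i\le m$;
\item $(u_1,\emp),\dots,(u_{i-1},\emp),(u_i,v)\in U\cup\id$, with $v\neq\emp$
      if $i<m$;
\item $u_j\theta=v_j\theta$ for all $j\le i$;
\item $\theta$ is a most general solution of (B3), and the $i+1$ rules in (B1)
      and (B2) are pairwise variable disjoint.
\end{enumerate}
The \emph{binary unfolding} of $P$ is
$\binunf(P)=\bigcup_{k\in\nat}(T^\beta_P)^k(\emptyset)$.
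\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Patterns}\label{sect:patterns}
%%%%%%%%%%%%%%%%%%%%%%%

We first recall the pattern unfolding. Then we interpret it with rule
instances and deduce the general form of the theorem.

\subsection{Pattern Unfolding}

A \emph{pattern term} is a triple $p=\pat{s}{\sigma}{\mu}$ made of a term and
two substitutions. We set $p(n)=s\sigma^n\mu$ for $n\in\nat$, and
$s^\star=\pat{s}{\emptyset}{\emptyset}$. A \emph{pattern rule} is a pair
$r=(p,q)$ of pattern terms, where $q$ may also be built on $\emp$. It describes
the set of binary rules $\rules(r)=\{(p(n),q(n))\mid n\in\nat\}$. For a set $U$
of pattern rules, $\rules(U)=\bigcup_{r\in U}\rules(r)$, and $U$ is
\emph{correct} if $\rules(U)\subseteq\binunf(P)$. We let
$\patid=\{(u^\star,u^\star)\mid(u,u)\in\id\}$.

\begin{definition}[{\cite[Defs.~8--10]{payet25}}]\label{def:patunf}
For sets $B,U$ of pattern rules, $T^\pi_{P,B}(U)$ consists of the pattern rules
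$r'$ such that $\rules(r')\subseteq[\rules(r)]$ for some $r$ that either
belongs to $B$ or is of the form
$(\pat{u}{\sigma}{\mu},\ \pat{v}{\sigma_i\sigma}{\mu_i\mu})$, where:
\begin{enumerate}[label=(P\arabic*),leftmargin=*,nosep]
\item $(u,\seq{v_1,\dots,v_m})\in P$ and $1\le i\le m$;
\item $(p_1,\emp^\star),\dots,(p_{i-1},\emp^\star),
      (p_i,\pat{v}{\sigma_i}{\mu_i})\in U\cup\patid$, with $v\neq\emp$ if
      $i<m$, and $\sigma$ commutes with $\sigma_i$ and $\mu_i$;
\item $p_j(n)\sigma^n\mu=v_j\sigma^n\mu$ for all $j\le i$ and $n\in\nat$;
\item for each $n$, $\sigma^n\mu$ is a most general unifier of
      $\seq{p_1(n),\dots,p_i(n)}$ and $\seq{v_1,\dots,v_i}$, and the $i+1$
      rules in (P1) and (P2) are pairwise variable disjoint.
\end{enumerate}
The \emph{pattern unfolding} of $P$ using $B$ is
$\patunf(P,B)=\bigcup_{k\in\nat}(T^\pi_{P,B})^k(\emptyset)$.
\end{definition}

\subsection{Rewriting with Rule Instances}

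\begin{definition}\label{def:valid}
We write $\seq{u\theta}\ov{s}\hra(\ov{v}\theta)\,\ov{s}$ for all
$(u,\ov{v})\in P$, all substitutions $\theta$ and all queries $\ov{s}$. A
binary rule $(u,v)$ is \emph{valid} if
\begin{itemize}[nosep]
\item $v=\emp$ and $\seq{u}\hra^+\emp$, or
\item $v\neq\emp$ and $\seq{u}\hra^+\seq{v}\ov{t}$ for some query $\ov{t}$.
\end{itemize}
A pattern rule is valid if all the rules it describes are, and a set is valid
if all its elements are.
\end{definition}

A $\hra$-step leaves the rest of the query untouched, and an instance of an
instance of a rule is an instance of that rule. Hence, for all $\theta$ and
$\ov{w}$,
\begin{equation}\label{eq:closed}
\ov{s}\hra^+\ov{t}\quad\text{implies}\quad
(\ov{s}\theta)\,\ov{w}\hra^+(\ov{t}\theta)\,\ov{w}.
\end{equation}
In particular, instances of valid rules are valid, and so are renamed copies.

\begin{example}[Ex.~\ref{ex:running} cont.]\label{ex:valid}
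Let
\begin{align*}
p&=\pat{\while(x,y)}{\{x\mapsto\ssym(x),y\mapsto\ssym(y)\}}
       {\{x\mapsto\ssym(x),y\mapsto\zero\}},\\
q&=\pat{\while(x,y)}{\{x\mapsto\ssym^2(x),y\mapsto\ssym(y)\}}
       {\{x\mapsto\ssym(x),y\mapsto\ssym(\zero)\}}.
\end{align*}
Then $p(n)=\while(\ssym^{n+1}(x),\ssym^n(\zero))$ and
$q(n)=\while(\ssym^{2n+1}(x),\ssym^{n+1}(\zero))$. The pattern rule $(p,q)$ is
valid, because
\[
\seq{p(n)}\hra
\seq{\gt(\ssym^{n+1}(x),\ssym^n(\zero)),\
\add(\ssym^{n+1}(x),\ssym^n(\zero),\ssym^{2n+1}(x)),\ q(n)}
\hra^{2n+2}\seq{q(n)}.
\]
The first step guesses the value of $z$, which resolution would compute later.
\end{example}

Such guesses are harmless, by the classical lifting argument.

\begin{lemma}[Lifting]\label{lem:lift}
If some instance of a query starts an infinite $\hra$-chain, then the query
starts an infinite $\Rightarrow_P$-chain.
\end{lemma}

The next lemma serves for both unfoldings.

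\begin{lemma}[Unfolding]\label{lem:unfold}
If $U$ is a valid set of binary rules and \textup{(B1)--(B3)} hold, then
$(u\theta,v\theta)$ is valid.
\end{lemma}

\begin{proposition}\label{prop:valid}
The set $\binunf(P)$ is valid. If $B$ is valid, and in particular if $B$ is
correct, then $\patunf(P,B)$ is valid. This remains true if \textup{(P4)} is
deleted from Def.~\ref{def:patunf}.
\end{proposition}

\subsection{A Non-Termination Criterion}

\begin{proposition}\label{prop:criterion}
Let $(p,q)$ be a valid pattern rule and $N\subseteq\nat$. Suppose that for each
$n\in N$ there is $n'\in N$ such that $q(n)$ is an instance of $p(n')$. Then
$\seq{p(n)\theta}$ starts an infinite $\Rightarrow_P$-chain, for all $n\in N$
and all substitutions $\theta$.
\end{proposition}

Taking $N=\nat$ gives the general form of Payet's theorem.

\begin{theorem}[{\cite[Thm.~3]{payet25}}]\label{thm:general}
Let $B$ be correct, or merely valid. Assume that
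\[
(\pat{u}{\sigma}{\mu},\ \pat{u\sigma^a}{\sigma^b\sigma'}{\mu\mu'})
\in\patunf(P,B),
\]
where $a,b\in\nat$ and $\sigma'$ commutes with $\sigma$ and $\mu$. Then
$\seq{u\sigma^n\mu\theta}$ starts an infinite $\Rightarrow_P$-chain, for all
$n\in\nat$ and all substitutions $\theta$.
\end{theorem}

Validity is strictly weaker than correctness, and it is easy to establish.

\begin{example}\label{ex:initial}
Suppose that $P$ contains $(v\sigma,\seq{v})$ and $(v\mu,\emp)$, for any
$\sigma$ and $\mu$. Then $(\pat{v}{\sigma}{\mu},\emp^\star)$ is valid, since
$\seq{v\sigma^n\mu}\hra\cdots\hra\seq{v\sigma\mu}\hra\seq{v\mu}\hra\emp$. Now
let $P$ consist of these two rules, with $v=\islist(y)$,
$\sigma=\{y\mapsto\cons(x,y)\}$ and $\mu=\{y\mapsto\nil\}$. This pattern rule
is not correct: for $n=2$ it describes
$(\islist(\cons(x,\cons(x,\nil))),\emp)$, whereas the rules $(u,\emp)$ of
$\binunf(P)$ involve only lists of distinct variables.
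\end{example}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Simple Patterns}\label{sect:simple}
%%%%%%%%%%%%%%%%%%%%%%%

The second form of the theorem is another case of Prop.~\ref{prop:criterion}.
We recall the definitions needed to state it \cite[Defs.~11, 12 and
14]{payet25}.

An \emph{$m$-context} $c$ is a term over $\Sigma$ and $m$ extra constants
$\square_1,\dots,\square_m$, all of which occur in it. Replacing each
$\square_i$ by $s_i$ gives $c(s_1,\dots,s_m)$. For a 1-context $c$, we set
$c^0=\square_1$ and $c^{n+1}=c(c^n)$. For each ground 1-context $c$ and all
$a,b\in\nat$, let $c^{a,b}$ be a new unary symbol. If $w$ is a term that may
contain such symbols, $w(n)$ is the result of replacing each $c^{a,b}$ by
$c^{an+b}$.

\begin{definition}\label{def:simple}
A pattern term $p=\pat{s}{\sigma}{\mu}$ is \emph{simple} if each variable $x$
of $s$ satisfies $x\sigma=c^a(x)$ and $x\mu=c^b(t)$ for some ground 1-context
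$c$, some $a,b\in\nat$ and some term $t$. Let $\hat p$ be obtained from $s$ by
replacing each such $x$ by $x\mu$ if $x\sigma=x$, and by $c^{a,b}(t)$
otherwise. Then $\upsilon(p)$ is the set of all $w$ such that $w(n)=\hat p(n)$
for every $n$.
\end{definition}

\begin{definition}\label{def:special}
A pattern rule $r=(p,q)$ is \emph{special} if $p$ and $q$ are simple and there
are
\[
c\big(c_1^{a_1,b_1}(t_1),\dots,c_m^{a_m,b_m}(t_m)\big)\in\upsilon(p),\qquad
c\big(c_1^{a'_1,b'_1}(t_1\rho),\dots,c_m^{a'_m,b'_m}(t_m\rho)\big)
\in\upsilon(q),
\]
with $c$ a ground $m$-context and $\rho$ a substitution, and natural numbers
$h>0$, $a\le a'$, $b\le b'$, $d$, $d'$, such that:
\begin{enumerate}[label=(S\arabic*),leftmargin=*,nosep]
\item each $t_i$ is a variable or a ground term over $\Sigma$;
\item $c_i=c_j$ whenever $t_i$ and $t_j$ are the same variable;
\item $(a_i,b_i,a'_i,b'_i)$ equals $(h,b,h,b')$ if $t_i$ is ground, and
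      $(a,d,a',d')$ if $t_i$ is a variable;
\item $k=(b'-b)/h$ is a natural number, and $d'-d\ge ak$ if $a=a'$.
\end{enumerate}
For these data, $\alpha(r)=0$ if $a=a'$, and $\alpha(r)=(ak+d-d')/(a'-a)$
otherwise.
\end{definition}

Unlike \cite[Def.~14]{payet25}, we do not require both kinds of $t_i$ to occur.
This covers the two variants stated at the end of \cite[Sect.~4.2]{payet25}:
take $h=1$ and $b=b'=0$ if no $t_i$ is ground, and $a=a'=d=d'=0$ if all are.

\begin{theorem}[{\cite[Thm.~5]{payet25}}]\label{thm:simple}
Let $B$ be correct, or merely valid, and let $r=(p,q)\in\patunf(P,B)$ be
special. Then $\seq{p(n)\theta}$ starts an infinite $\Rightarrow_P$-chain, for
all natural numbers $n\ge\alpha(r)$ and all substitutions $\theta$.
\end{theorem}

\begin{example}[Ex.~\ref{ex:valid} cont.]
The valid rule $r=(p,q)$ is special, with $t_1=x$, $t_2=\zero$,
$(a,d,a',d')=(1,1,2,1)$ and $(h,b,b')=(1,0,1)$. So $k=\alpha(r)=1$. Indeed,
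$q(n)=p(n+1)\{x\mapsto\ssym^{n-1}(x)\}$ for $n\ge1$. By
Prop.~\ref{prop:criterion}, every instance of
$\seq{\while(\ssym^{n+1}(x),\ssym^n(\zero))}$ with $n\ge1$ starts an infinite
$\Rightarrow_P$-chain.
\end{example}

By Prop.~\ref{prop:valid}, Thms.~\ref{thm:general} and~\ref{thm:simple} also
hold without (P4). A non-termination proof therefore relies only on the fact
that the unification algorithm returns unifiers. Their being most general
\cite[Thm.~4]{payet25} is not needed, and we do not reprove it.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Work}\label{sect:related}
%%%%%%%%%%%%%%%%%%%%%%%

The closest work is~\cite{payet25}. The pattern unfolding and the statements of
Thms.~\ref{thm:general} and~\ref{thm:simple} for correct $B$ are due to Payet.
So are the evaluation of a pattern step at an index $n$ and the identities
\eqref{eq:commute}--\eqref{eq:special}, which we verify again in the appendix.
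Thm.~\ref{thm:general} itself adapts a criterion of Emmes et
al.~\cite{emmes12}, who call a pattern rule correct when $p(n)$ rewrites to
$q(n)$ for all $n$. Our notion of validity transfers their definition to
$\hra$.

Resolution with rule instances is well known. It is presented, for example, by
Gallagher et al.~\cite[Sect.~2.2]{gallagher26}, who relate it to St\"ark's
completeness proof~\cite{staerk90}. Lemma~\ref{lem:lift} is a form of the
standard lifting lemma~\cite{lloyd87,apt97}. Payet~\cite{payet24} also uses a
relation that is closed under substitution, but for binary rules and singleton
queries; he returns to the original program through a theorem of Codish and
Taboch~\cite{codish99}. We apply $\hra$ to $P$ itself, which makes that step
unnecessary.

The first assertion of Prop.~\ref{prop:valid} is the counterpart for $\hra$ of
one inclusion in the characterisation of calls in~\cite{codish99}. We need
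neither the converse inclusion nor the exact form of the calls. The proof of
Prop.~\ref{prop:criterion} is the usual argument by a recurrent
set~\cite{gupta08,endrullis15}.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}\label{sect:conclusion}
%%%%%%%%%%%%%%%%%%%%%%%

Both forms of Payet's theorem follow from two facts: unfolding concatenates
chains of rule instances, and infinite chains of rule instances lift to
resolution. The proof allows more initial pattern rules
(Ex.~\ref{ex:initial}) and arbitrary unifiers. We have not tested whether this
freedom lets an implementation handle more programs.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{app:proofs}
%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Lemma~\ref{lem:lift} (Section~\ref{sect:patterns})}

Let $D$ be the set of queries having an instance that starts an infinite
$\hra$-chain. It suffices to show that each query in $D$ has a
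$\Rightarrow_P$-successor in $D$.

Such a query is not empty, say $\seq{s}\ov{s}$. There are substitutions
$\eta,\theta$ and a rule $(u,\ov{v})\in P$ such that $s\eta=u\theta$ and
$(\ov{v}\theta)(\ov{s}\eta)$ starts an infinite $\hra$-chain. Renaming a rule
does not change its set of instances, so we may take $(u,\ov{v})\in[P]$
variable disjoint from $\seq{s}\ov{s}$. We may then assume $\theta=\eta$, since
$\theta$ matters only on the rule and $\eta$ only on the query. Now $\eta$
unifies $u$ and $s$, so $\eta=\delta\tau$ for some $\delta\in\mgu(u,s)$ and
some $\tau$. Thus $\seq{s}\ov{s}\Rightarrow_P(\ov{v}\,\ov{s})\delta$, and this
successor is in $D$ because its instance by $\tau$ is $(\ov{v}\,\ov{s})\eta$.
\qed

\subsection{Proof of Lemma~\ref{lem:unfold} (Section~\ref{sect:patterns})}

Let $\ov{w}=\seq{v_{i+1},\dots,v_m}\theta$. The rules $(u_j,\emp)$ with $j<i$
are not in $\id$, so they are valid. By (B1), (B3) and~\eqref{eq:closed},
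\[
\seq{u\theta}\ \hra\ \seq{u_1\theta,\dots,u_i\theta}\ov{w}
\ \hra^*\ \seq{u_i\theta}\ov{w}.
\]
If $(u_i,v)\in\id$, then $u_i\theta=v\theta$ and we are done. Otherwise
$(u_i,v)$ is valid, and~\eqref{eq:closed} extends the chain. If $v\neq\emp$, it
reaches a query that begins with $v\theta$. If $v=\emp$, it reaches $\ov{w}$,
which is empty because $i=m$ by (B2). \qed

\subsection{Proof of Proposition~\ref{prop:valid}
(Section~\ref{sect:patterns})}

The rules $(u,\emp)\in P$ are valid, and renaming preserves validity. So, by
Lemma~\ref{lem:unfold}, $T^\beta_P$ maps valid sets to valid sets. By
induction, $\binunf(P)$ is valid. Hence every correct $B$ is valid.

Now let $B$ be valid. It suffices in the same way to show that, if $U$ is
valid, then so is every
$r=(\pat{u}{\sigma}{\mu},\pat{v}{\sigma_i\sigma}{\mu_i\mu})$ given by
(P1)--(P3). Fix $n\in\nat$. Evaluated at $n$, conditions (P1)--(P3) give
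(B1)--(B3) for the valid set $\rules(U)$, with $u_j=p_j(n)$,
$\theta=\sigma^n\mu$, and $v\sigma_i^n\mu_i$ in place of $v$. By
Lemma~\ref{lem:unfold}, the rule
\begin{equation}\label{eq:commute}
\big(u\sigma^n\mu,\ v\sigma_i^n\mu_i\sigma^n\mu\big)
=\big(u\sigma^n\mu,\ v(\sigma_i\sigma)^n\mu_i\mu\big)
\end{equation}
is valid; the equality holds because $\sigma$ commutes with $\mu_i$ and
$\sigma_i$. This is the rule that $r$ describes at index $n$. \qed

\medskip\noindent\emph{Remark.}
We do not use Payet's soundness theorem \cite[Thm.~2]{payet25}, which says that
$\patunf(P,B)$ is correct when $B$ is. It can be read off the same computation,
which is how he proves it. Evaluated at $n$, (P4) gives (B4). So, for correct
$U$, the rule~\eqref{eq:commute} lies in $\binunf(P)$, a set that is closed
under $T^\beta_P$ and under renaming.

\subsection{Proof of Proposition~\ref{prop:criterion}
(Section~\ref{sect:patterns})}

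Consider the queries $\seq{p(n)\theta}\ov{w}$ with $n\in N$ and $\theta,\ov{w}$
arbitrary. Given one of them, write $q(n)=p(n')\eta$ with $n'\in N$. By
validity and~\eqref{eq:closed}, there is a query $\ov{t}$ such that
\[
\seq{p(n)\theta}\ov{w}\ \hra^+\ \seq{p(n')\eta\theta}(\ov{t}\theta)\,\ov{w}.
\]
The right-hand side is again one of these queries. So they all start infinite
$\hra$-chains, and Lemma~\ref{lem:lift} applies. \qed

\subsection{Proof of Theorem~\ref{thm:general} (Section~\ref{sect:patterns})}

Call the pattern rule $(p,q)$. It is valid by Prop.~\ref{prop:valid}. As
$\sigma'$ commutes with $\sigma$ and $\mu$,
\begin{equation}\label{eq:general}
q(n)=u\sigma^a(\sigma^b\sigma')^n\mu\mu'=p(a+bn)\,(\sigma')^n\mu'.
\end{equation}
Apply Prop.~\ref{prop:criterion} with $N=\nat$. \qed

\subsection{Proof of Theorem~\ref{thm:simple} (Section~\ref{sect:simple})}

The rule $r$ is valid by Prop.~\ref{prop:valid}. In Def.~\ref{def:simple} the
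context $c$ is ground, so $x\sigma^n\mu=c^{an+b}(t)$. Hence $w(n)=p(n)$ for all
$w\in\upsilon(p)$, and likewise for $q$. In the notation of
Def.~\ref{def:special}, $p(n)$ and $q(n)$ are therefore obtained by filling the
$i$-th hole of $c$ with $c_i^{a_in+b_i}(t_i)$ and $c_i^{a'_in+b'_i}(t_i\rho)$
respectively.

Let $N=\{n\in\nat\mid n\ge\alpha(r)\}$ and $n\in N$. The integer
$l=(a'-a)n+d'-d-ak$ is non-negative, by (S4) if $a=a'$ and by the definition of
$\alpha(r)$ otherwise. Let $\eta$ map each $t_i$ that is a variable to
$c_i^l(t_i\rho)$; this is well defined by (S2). We have
\[
hn+b'=h(n+k)+b\qquad\text{and}\qquad a'n+d'=a(n+k)+d+l.
\]
Compare the holes one by one, using (S3) with the first equation when $t_i$ is
ground and with the second when $t_i$ is a variable. Since all the contexts are
ground, we get
\begin{equation}\label{eq:special}
q(n)=p(n+k)\,\eta.
\end{equation}
As $n+k\in N$, Prop.~\ref{prop:criterion} applies. \qed

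\end{document}
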